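\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\set}[2]{\{#1\mid#2\}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Ncof}{{\mathbb N}_{\rm cof}}
\newcommand{\Op}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\KK}{{\mathcal K}}

\title{Locally compact dcpo models of arbitrary $T_1$ spaces, and valuations on locally compact dcpo's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that local compactness of the Scott topology puts no restriction on the maximal points of a dcpo, and does not make the usual classes of valuations coincide:
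\begin{enumerate}
\item Every $T_1$ space is the space of maximal points of a locally compact dcpo, and also of a meet-continuous core-compact dcpo. More generally, the saturated $G_\delta$ subspaces of such dcpo's are exactly the monotone convergence spaces. The image of a probability valuation $\nu$ in one of our models is always point-continuous, and is minimal only if $\nu$ is discrete.
\item There is a second countable, stably compact dcpo on which minimal valuations, point-continuous valuations and continuous valuations form three different classes. The separating valuations are images of Lebesgue measure on $[0,1]$.
\end{enumerate}
In particular, a meet-continuous core-compact dcpo need not be sober, which answers a question of Xu and Zhao.
\end{abstract}

\section{Introduction}

In domain theory, the part of measures is played by continuous valuations, which Jones and Plotkin brought to the semantics of probabilistic programs~\cite{jones89,jones90}. Two subclasses are known to yield commutative monads on dcpo's~\cite{monad-m}: the \emph{minimal} valuations, obtained from simple valuations by iterating directed suprema, and the larger class of Heckmann's \emph{point-continuous} valuations~\cite{heckmann96}. On a continuous dcpo, all continuous valuations are minimal~\cite{jones90}. Goubault-Larrecq and Jia~\cite{separating} proved that the three classes differ on general dcpo's. Their two examples follow one pattern. One starts from a valuation on a $T_1$ space, finds a \emph{dcpo model} of that space, namely a dcpo of which it is the subspace of maximal points, and pushes the valuation forward. Neither of their two dcpo's is core-compact.

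It is natural to ask what remains of this when the Scott topology is locally compact. Local compactness is what makes Fubini's theorem available~\cite{central}. Together with sobriety it has strong consequences: every $G_\delta$ subspace of a locally compact sober space is sober and Baire, and its continuous valuations extend to measures~\cite{lcs}. Accordingly, although every $T_1$ space has some dcpo model~\cite{zhaoxi}, well-behaved models have been thought of as a form of completeness. For instance, a space with a continuous dcpo model is Baire~\cite{martin}.

Xu and Zhao asked whether sobriety comes for free, either for meet-continuous core-compact dcpo's or for locally compact dcpo's~\cite[Questions~3.13 and~3.14]{xuzhao}. It does for countable core-compact dcpo's~\cite{hedongwang}, for second countable locally compact dcpo's~\cite{hezhang}, and for meet-continuous locally compact dcpo's~\cite{he-meet}. Very recently, He constructed a locally compact dcpo that is not sober~\cite{he-example}. This is the closest earlier result. We do not use his construction, and we do not claim the existence of such a dcpo as new.

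Our main theorem says that, without sobriety, nothing at all remains of the completeness just described. \emph{Every} $T_1$ space has a locally compact dcpo model, and also a meet-continuous core-compact one, and it is a $G_\delta$ subset of both (Theorem~\ref{thm:main}). The same holds for every monotone convergence space, with a saturated subspace in place of the maximal points, and no other space can occur in this way. This answers the first question of Xu and Zhao, which to our knowledge was still open. By He's positive theorem~\cite{he-meet}, one cannot ask for local compactness and meet-continuity at the same time. We also determine which valuations on the modeled space become minimal, point-continuous, or extendable to a measure (Theorem~\ref{thm:transfer}). All this is done in Section~\ref{sec:models}.

One might then suspect that the separations of~\cite{separating} disappear once sobriety is added to local compactness. They do not. In Section~\ref{sec:stably} we obtain both of them on a single dcpo that is second countable and stably compact. The valuations involved are images of Lebesgue measure under continuous maps defined on $[0,1]$. Jia, Mislove and Zamdzhiev had left open whether such images are always minimal, or at least point-continuous~\cite[end of Section~2]{central}. We present this example first, since it shows the basic mechanism in a simple setting.

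Both constructions are built from sets of words of small exponential growth. The idea of using a size function for which unions cost almost nothing goes back to Lawson's compact semilattices without small semilattices~\cite{lawson70}; see also~\cite[Section~VI-4]{gierz03}. Such sets are called slaloms in set theory, and Lemma~\ref{lem:unbounded} is a variation on a standard argument about them~\cite{bj}. The order of Section~\ref{sec:stably} borrows from Johnstone's dcpo~\cite{johnstone81} and from the models of Zhao and Xi~\cite{zhaoxi}.

\section{Preliminaries}

We refer to~\cite{gierz03,goubault13} for domain theory and topology. We work in ZFC.

\subsection{Spaces and valuations}

A dcpo always carries its Scott topology, and we call it locally compact, sober, etc., if that topology is. We write $\Op X$ for the lattice of open subsets of a space $X$. The space is \emph{core-compact} if $\Op X$ is a continuous lattice, which holds when $X$ is locally compact. A dcpo is \emph{meet-continuous} if and only if $\ua(U\cap\da x)$ is open for every open set $U$ and every point $x$~\cite[Section~III-2]{gierz03}.

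A \emph{monotone convergence space} is a $T_0$ space in which every directed set, in the specialization order, has a supremum and converges to it. All $T_1$ spaces and all dcpo's are examples, and so are their saturated (that is, upwards-closed) subspaces.

A \emph{compact pospace} is a compact space with a closed partial order. Its directed subsets converge to their suprema. Its open upper sets form a stably compact topology, in particular a locally compact sober one, which is second countable if the pospace is metrizable~\cite[Chapter~9]{goubault13}. A \emph{Priestley space} is a compact pospace in which, whenever $x\not\le y$, some clopen upper set contains $x$ but not $y$.

A \emph{continuous valuation} on $X$ is a Scott-continuous map $\nu\colon\Op X\to[0,\infty]$ with $\nu(\emptyset)=0$ and $\nu(U)+\nu(V)=\nu(U\cup V)+\nu(U\cap V)$. It is a \emph{probability valuation} if $\nu(X)=1$. Continuous valuations form a dcpo under the pointwise order. Finite sums $\sum r_i\delta_{x_i}$ of Dirac valuations are \emph{simple}, and countable sums are \emph{discrete}. The \emph{minimal} valuations form the least subset of that dcpo that contains the simple valuations and is closed under directed suprema. We say that $\nu$ is \emph{point-continuous} if, whenever $0\le r<\nu(U)$, there is a finite set $A\subseteq U$ all of whose open neighborhoods $V$ satisfy $\nu(V)>r$. Minimal valuations are point-continuous~\cite{monad-m}. The \emph{image} of $\nu$ under a continuous map $f$ is $U\mapsto\nu(f^{-1}(U))$.

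\subsection{Thin sets of words}

Let $W$ be the set of finite binary words, and give its powerset $2^W$ the compact metrizable product topology. For $F\subseteq W$, let $F_i$ be the set of words of length $i$ in $F$.

\begin{definition}
For $c\ge0$, a set $F\subseteq W$ is \emph{$c$-thin} if $|F_i|\le2^{1+ci}$ for every $i\in\N$. We write $\TT_c$ for the set of $c$-thin sets.
\end{definition}

The set $\TT_c$ is closed in $2^W$, we have $\TT_c=\bigcap_{c'>c}\TT_{c'}$, and every set is $1$-thin.

\begin{lemma}\label{lem:thin}
Let $c\ge0$.
\begin{enumerate}
\item If $F$ and $G$ are $c$-thin, and all words of $G\setminus F$ have length at least $n\ge1$, then $F\cup G$ is $(c+1/n)$-thin.
\item For each $k\ge k_0\ge1$, let $F^k$ be a $(c+1/k)$-thin set that agrees with a fixed set $G$ on the words of length less than $k^2$. Put $H^k=G\cup\bigcup_{j\ge k}F^j$. Then $G$ is $c$-thin, $H^k$ is $(c+2/k)$-thin, and the sets $H^k$ decrease to $G$.
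\end{enumerate}
\end{lemma}
\begin{proof}
(1) Nothing is added at lengths $i<n$. At lengths $i\ge n$ the bound is at most doubled, and $2\le2^{i/n}$.

(2) For each $i$ we have $G_i=F^k_i$ for all large $k$, so $G$ is $c$-thin. If $i<k^2$, then $H^k_i=G_i$. This shows that $\bigcap_kH^k=G$. If $i\ge k^2$, then $H^k_i$ is the union of $G_i$ and of the sets $F^j_i$ with $k\le j\le\sqrt i$. There are at most $1+\lfloor\sqrt i\rfloor\le2^{\sqrt i}\le2^{i/k}$ of these sets, each of size at most $2^{1+(c+1/k)i}$.
\end{proof}

Let $\lambda$ be Lebesgue measure on $[0,1]$, and let $I_w$ be the closed dyadic interval of length $2^{-|w|}$ coded by the word $w$. For $t\in[0,1]$, the set $B(t)=\set{w}{t\in I_w}$ is $0$-thin. If $B(t)_i\subseteq F$, then $t\in I_w$ for some $w\in F_i$. Hence, for every $c$-thin set $F$,
\begin{equation}\label{eq:null}
\lambda\bigl(\set{t}{B(t)_i\subseteq F}\bigr)\le2^{1-(1-c)i}.
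\end{equation}

\subsection{A test for minimality}

Let $\Omega$ be a Priestley space with a least element $\bot$. Its clopen upper sets form a lattice that generates the Boolean algebra of clopen sets. Radon measures on $\Omega$ correspond bijectively to finitely additive measures on that algebra. For a Radon measure, any union of open null sets is null.

\begin{lemma}\label{lem:coupling}
Let $m_0,m_1,\dots$ be Radon probability measures on $\Omega$ such that $m_k(O)\le m_{k+1}(O)$ for all $k$ and all clopen upper sets $O$. There is a Radon probability measure $P$ on $\Omega^\N$ with marginals $m_k$, which is carried by the sequences $x_0\le x_1\le\cdots$.
\end{lemma}
\begin{proof}
This is a form of Strassen's theorem. Let $\mathcal E$ be a finite family of clopen upper sets. The map $x\mapsto\set{O\in\mathcal E}{x\in O}$ sends $\Omega$ onto a finite poset, on which the images of the measures $m_k$ increase in the stochastic order. By the splitting lemma~\cite{jones90}, any two consecutive images have a coupling carried by the order relation. These couplings define a Markov chain. Choosing one point in each fiber, we turn its law into a Radon probability measure $P_{\mathcal E}$ on $\Omega^\N$.

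Let $P$ be a weak$^*$ cluster point of the net $(P_{\mathcal E})$. As soon as $O\in\mathcal E$, the clopen events ``$x_k\in O$'' and ``$x_k\in O$ and $x_{k+1}\notin O$'' have $P_{\mathcal E}$-measure $m_k(O)$ and $0$ respectively. The same then holds for $P$. So $P$ has the right marginals, and the set of sequences that fail to increase is a union of open null sets.
\end{proof}

Now let $D$ be a dcpo, and let $p\colon D\to\Omega$ be a map such that $p^{-1}(O)$ is open for every clopen upper set $O$. Given a continuous valuation $\mu$ on $D$ with $\mu(D)\le1$, we transport $\mu$ along $p$ and put the missing mass on $\bot$. A bounded valuation on a lattice of sets extends to a finitely additive measure on the ring it generates~\cite[Section~IV-9]{gierz03}. We therefore obtain a unique Radon probability measure $m_\mu$ on $\Omega$ such that
\[
m_\mu(O)=\mu(p^{-1}(O))\qquad\text{for every clopen upper set }O\ne\Omega .
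\]

\begin{definition}
A family $\KK$ of closed subsets of $\Omega$ is \emph{trapping} if, whenever $x_0\le x_1\le\cdots$ and $x_k\in C_k\in\KK$ for all $k$, there is a $j$ such that $x_k\in C_j$ for all large $k$.
\end{definition}

\begin{lemma}\label{lem:trap}
Let $\KK$ be a trapping family that covers $p(D)\cup\{\bot\}$. For every minimal valuation $\mu$ on $D$ with $\mu(D)\le1$, the measure $m_\mu$ is carried by countably many members of $\KK$.
\end{lemma}
\begin{proof}
Call $\mu$ \emph{good} if $\mu(D)>1$ or $m_\mu$ is carried by countably many members of $\KK$. Simple valuations are good. It suffices to show that the supremum $\mu$ of a directed family $(\mu_i)$ of good valuations is good.

Suppose not. Then $\mu(D)\le1$, and there is an $\epsilon>0$ such that $m_\mu(C)<1-\epsilon$ for every finite union $C$ of members of $\KK$. The measures $m_{\mu_i}$ converge to $m_\mu$ on clopen upper sets, hence on all clopen sets. Every such $C$ is closed, so it is included in a clopen set of $m_\mu$-measure less than $1-\epsilon$. Therefore $m_{\mu_i}(C)<1-\epsilon$ for all large $i$.

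We can thus choose, by recursion on $k$, an increasing sequence of valuations $\mu_{i_k}$, and sets $C_{k,0},C_{k,1},\ldots\in\KK$ whose union carries $m_k=m_{\mu_{i_k}}$, in such a way that
\[
m_k(A_k)<1-\epsilon,\qquad\text{where }A_k=\bigcup_{j,l<k}C_{j,l}.
\]
Take $P$ as in Lemma~\ref{lem:coupling}. For $P$-almost every $(x_k)$, the sequence increases and each $x_k$ lies in some $C_{k,l}$. Since $\KK$ is trapping, a single set $C_{j,l}$ contains $x_k$ for all large $k$, so $x_k\in A_k$ for all large $k$. By Fatou's lemma $m_k(A_k)$ tends to $1$, a contradiction.
\end{proof}

\section{Stable compactness does not identify the three classes}
\label{sec:stably}

\subsection{The dcpo $X$}

In this section $\Omega=2^W\times(\N\cup\{\infty\})$, with its compact metrizable product topology. We call the second component the \emph{level}. We let $(F,k)\le(F',k')$ if
\begin{itemize}
\item $k\le k'$ and $F'\subseteq F$, or
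\item $k'=\infty$ and every word of $F'$ of length at most $k$ is in $F$.
\end{itemize}
This is a partial order with least element $\bot=(W,0)$. The following sets of points $(G,j)$ are clopen and upwards-closed, for all $n\in\N$ and $w\in W$:
\[
\{j>n\},\qquad\{w\notin G\text{ or }j>n\},\qquad\{w\notin G\text{ and }j\ge|w|\}.
\]
If $(F,k)\not\le(F',k')$, then a set of the first, second or third kind separates the two points, according as $k>k'$, $k\le k'<\infty$, or $k'=\infty$. So $\Omega$ is a Priestley space.

\begin{definition}
Let $X$ be the set of triples $(F,k,c)\in\Omega\times[0,1]$ such that $F$ is $c$-thin. We let $(F,k,c)\le(F',k',c')$ if $(F,k)\le(F',k')$ and $c\ge c'$.
\end{definition}

Being closed in $\Omega\times[0,1]$, the set $X$ is a compact metrizable pospace, and in particular a dcpo.

\begin{proposition}\label{prop:X}
The Scott-open subsets of $X$ are its open upper sets. Hence the dcpo $X$ is second countable and stably compact.
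\end{proposition}
\begin{proof}
Closed lower sets are Scott-closed. Conversely, let $A$ be Scott-closed, and let $x_j=(F^j,k_j,c_j)$, $j\ge1$, be points of $A$ that converge to $x=(G,k,c)$ in the pospace. Passing to a subsequence, we may assume that $k_1\le k_2\le\cdots$, that $c_j\le c+1/j$, and that $F^j$ agrees with $G$ on the words of length less than $j^2$. With $H^j$ as in Lemma~\ref{lem:thin}(2), the points $u_j=(H^j,k_j,\min(1,c+2/j))$ belong to $X$. They form an increasing sequence that converges to $x$, so $x$ is their supremum. Since $u_j\le x_j$, each $u_j$ is in $A$, and therefore so is $x$.
\end{proof}

\subsection{Two images of Lebesgue measure}

For $k\in\{0,\infty\}$, define $f_k\colon[0,1]\to X$ by $f_k(t)=(B(t),k,0)$. This map is continuous for the Scott topology. Indeed, let $A$ be a closed lower set, and let $t_j\to t$ with $f_k(t_j)\in A$. A subsequence of $B(t_j)$ converges to some $G$, and $G\subseteq B(t)$ because the intervals $I_w$ are closed. Then $(G,k,0)$ is in $A$ and lies above $f_k(t)$, so $f_k(t)\in A$. Let $\lambda_k$ be the image of $\lambda$ under $f_k$.

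\begin{theorem}\label{thm:stably}
On the second countable, stably compact dcpo $X$, the continuous valuation $\lambda_0$ is not point-continuous, and $\lambda_\infty$ is point-continuous but not minimal.
\end{theorem}
\begin{proof}
The open set $U=\set{(F,k,c)\in X}{c<1/2}$ has $\lambda_0(U)=1$. Each of its points $(F,k,c)$ has the open neighborhoods
\[
\set{(G,j,c')\in X}{G_i\subseteq F\text{ or }j>0},\qquad i\in\N,
\]
whose $\lambda_0$-values are at most $2^{1-i/2}$ by~\eqref{eq:null}. So every finite subset of $U$ has neighborhoods of arbitrarily small value, and $\lambda_0$ is not point-continuous.

Next, let $V$ be open and $0\le r<\lambda_\infty(V)$. For each $t\in f_\infty^{-1}(V)$, the point $f_\infty(t)$ is the supremum of the chain $(B(t),k,0)$, $k\in\N$. So $V$ contains some $x_t=(B(t),k,0)$ with $k$ finite. Let $J_t$ be the set of those $s\in[0,1]$ that lie in no $I_w$ with $|w|\le k$ and $w\notin B(t)$. It is an open neighborhood of $t$, and $x_t\le f_\infty(s)$ for all $s\in J_t$. Finitely many of the sets $J_t$ have a union of measure greater than $r$. Every open set containing the corresponding points $x_t$ then has value greater than $r$. Hence $\lambda_\infty$ is point-continuous.

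For non-minimality we apply Lemma~\ref{lem:trap}. Let $p(F,k,c)=(F,k)$ if $c<1/2$, and $p(F,k,c)=\bot$ otherwise. Inverse images of clopen upper sets under $p$ are Scott-open. Let $\KK$ consist of $\{\bot\}$ and of the closed sets $C_F=\set{(G,j)}{G\subseteq F}$ for $F\in\TT_{1/2}$. It covers $p(X)$.

The family $\KK$ is trapping. Let $x_k\in C_k\in\KK$ form an increasing sequence. From some index on, its levels are all finite or all infinite, so its first components decrease. If one of the later sets $C_j$ is of the form $C_F$, it contains all $x_k$ with $k\ge j$. Otherwise, all the later sets $C_k$ equal $\{\bot\}$.

Finally, $m_{\lambda_\infty}$ is the image of $\lambda$ under the Borel map $t\mapsto(B(t),\infty)$. By~\eqref{eq:null}, it vanishes on every member of $\KK$. So $\lambda_\infty$ is not minimal.
\end{proof}

\section{Every $T_1$ space has a locally compact dcpo model}
\label{sec:models}

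\begin{theorem}\label{thm:main}
Let $Y$ be a monotone convergence space. There are a locally compact dcpo $D$ and a meet-continuous core-compact dcpo $D'$ such that, in each of them, $Y$ embeds as a saturated $G_\delta$ subspace and every point lies below a point of $Y$. If $Y$ is $T_1$, then $D$ and $D'$ are dcpo models of $Y$.
\end{theorem}

The proof occupies Sections~\ref{sec:ambient}--\ref{sec:proof}. We may assume that $Y$ is non-empty. We first embed $Y$ in a locally compact dcpo $L$ whose points are sets of tokens, and in which going up means discarding tokens. Most points of $L$ are then deleted. A remaining point either describes a point of $Y$ or contains a distinguished token, its root. Roots are ranked by ordinals, so that a directed family cannot keep changing roots. The difficulty is to leave enough points for the Scott topology to be unchanged and for neighborhoods to remain compact.

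\subsection{The ambient dcpo $L$}
\label{sec:ambient}

The following lemma is the source of the ordinal ranks.

\begin{lemma}\label{lem:unbounded}
There are real numbers $0<a<b<1$, an infinite cardinal $\kappa$, and $a$-thin sets $T_\xi$, $\xi<\kappa$, with the following property: for every $b$-thin set $F$, the set of those $\xi$ for which $T_\xi\setminus F$ is finite is bounded in $\kappa$.
\end{lemma}
\begin{proof}
Say that $F$ \emph{captures} $H\subseteq[0,1]$ if $B(t)\setminus F$ is finite for every $t\in H$. Let $0<c<1$. By~\eqref{eq:null}, a $c$-thin set captures only null sets. So there is a least cardinality $\kappa(c)$ of a set that no $c$-thin set captures. It is infinite, since a finite set $H$ is captured by the words of $\bigcup_{t\in H}B(t)$ of length $i$ with $2^{ci}\ge|H|$, and these form a $c$-thin set.

Let $\kappa$ be the least of the cardinals $\kappa(c)$. Choose $b$ with $\kappa(b)=\kappa$, and let $a=b/2$. Let $\set{t_\xi}{\xi<\kappa}$ be a set that no $b$-thin set captures. Since $\kappa(a)\ge\kappa$, for each $\xi<\kappa$ some $a$-thin set $T_\xi$ captures $\set{t_\eta}{\eta\le\xi}$. If $T_\xi\setminus F$ were finite for unboundedly many $\xi$, then $F$ would capture all the points $t_\eta$.
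\end{proof}

We fix these data, and write $T_\xi^n$ for the set of words of $T_\xi$ of length at least $n$. We use the following conventions.
\begin{itemize}
\item A \emph{stamp} is a quadruple $(\xi,n,y,F)$ with $\xi<\kappa$, $n\ge1$, $y\in Y$ and $F\subseteq W$. We call $\xi$ its \emph{height}, $n$ its \emph{index}, and $y$ its \emph{target}. The last component serves only to tell stamps apart.
\item The set $\Gamma$ of \emph{tokens} is the disjoint union of $\Op Y$, of $W$, and of the set of stamps.
\item Each token $\gamma$ has a \emph{label} $\ell(\gamma)\subseteq W$. It is empty if $\gamma$ is an open set, $\{\gamma\}$ if $\gamma$ is a word, and $T_\xi^n$ if $\gamma$ is a stamp of height $\xi$ and index $n$. For $S\subseteq\Gamma$, we let $\ell(S)=\bigcup_{\gamma\in S}\ell(\gamma)$.
\item We let $\theta(\gamma)=a+1/n$ for a stamp of index $n$, and $\theta(\gamma)=a$ for all other tokens.
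\item $\Gamma(F,c)=\set{\gamma\in\Gamma}{\ell(\gamma)\subseteq F\text{ and }\theta(\gamma)\le c}$.
\item $N_y=\set{U\in\Op Y}{y\notin U}$ for $y\in Y$. Thus $y\le y'$ if and only if $N_y\supseteq N_{y'}$.
\end{itemize}

\begin{definition}
Let $L$ be the set of pairs $(S,c)$ such that $S\subseteq\Gamma$, $a\le c<b$, $\ell(S)$ is $c$-thin, and $\theta(\gamma)\le c$ for all $\gamma\in S$. We let $(S,c)\le(S',c')$ if $S\supseteq S'$ and $c\ge c'$. Let $L'$ be the subset of those pairs for which $\ell(S)\subseteq S$.
\end{definition}

The poset $L$ is a dcpo, in which a directed family $(S_i,c_i)$ has supremum $(\bigcap_iS_i,\inf_ic_i)$. For finite $E\subseteq\Gamma$ and $a<d\le b$, the \emph{basic set}
\[
[E,d]=\set{(S,c)\in L}{S\cap E=\emptyset\text{ and }c<d}
\]
is therefore Scott-open.

\begin{lemma}\label{lem:add}
Let $(S,c)\in L$.
\begin{enumerate}
\item The heights of the stamps of $S$ are bounded in $\kappa$.
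\item Let $\xi<\kappa$ and $c+1/n<b$. Let $R$ be a set of tokens, each of which is an open set, a word of $T_\xi^n$, or a stamp of height $\xi$ and index at least $n$. Then $(S\cup R,c+1/n)\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma~\ref{lem:unbounded} to the $b$-thin set $\ell(S)$. For (2), note that $\ell(R)\subseteq T_\xi^n$ and that $a\le c$, and apply Lemma~\ref{lem:thin}(1).
\end{proof}

\begin{proposition}\label{prop:L}
The basic sets form a base of the Scott topology of $L$, and $L$ is locally compact. The subset $L'$ is a locally compact dcpo, whose Scott topology is induced from $L$.
\end{proposition}
\begin{proof}
Let $A$ be Scott-closed, and let $x=(S,c)$ be a point all of whose basic neighborhoods meet $A$. We show that $x\in A$. Below, $E$ ranges over the finite subsets of $\Gamma\setminus S$, and $k$ over the positive integers with $c+2/k<b$. Let
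\[
\mathcal F_{E,k}=\set{F\in\TT_{c+1/k}}{(\Gamma(F,c+1/k)\setminus E,\ c+1/k)\in A}.
\]
If $(S',c')\in A\cap[E,c+1/k]$, then $\ell(S')\in\mathcal F_{E,k}$, since $A$ is a lower set. So the sets $\mathcal F_{E,k}$ are non-empty. They decrease as $E$ and $k$ increase. By compactness of $2^W$, some $G$ lies in the closure of each of them.

Fix $E$, and choose $F^k\in\mathcal F_{E,k}$ agreeing with $G$ on the words of length less than $k^2$. With $H^k$ as in Lemma~\ref{lem:thin}(2), the points $(\Gamma(H^k,c+2/k)\setminus E,\ c+2/k)$ form an increasing sequence in $A$. Their supremum $(\Gamma(G,c)\setminus E,\ c)$ is thus in $A$. As $E$ varies, these suprema form a directed family, with supremum $(\Gamma(G,c)\cap S,\ c)\ge x$. Hence $x\in A$.

For local compactness, let $x=(S,c)\in[E,d]$ and $c<c'<d$. Define $g\colon\TT_{c'}\to[E,d]$ by $g(F)=(\Gamma(F,c')\setminus E,\ c')$. For each token $\gamma$, the set of those $F$ for which $\gamma$ occurs in $g(F)$ is closed. So $g$ is continuous, and its image $K$ is compact. Every $(S',c'')\in[E,c']$ lies above $g(\ell(S'))$. Therefore $x\in[E,c']\subseteq\ua K\subseteq[E,d]$.

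Finally, $L'$ is closed under directed suprema, and
\[
(S,c)\mapsto(\set{\gamma\in S}{\ell(\gamma)\subseteq S},\ c)
\]
is a Scott-continuous retraction of $L$ onto $L'$. Retracts are subspaces, and they inherit local compactness.
\end{proof}

\subsection{Admissible sets and the dcpo's $D$ and $D'$}

\begin{definition}\label{def:cells}
Let $\Xi$ be a finite subset of $\kappa$.
\begin{itemize}
\item For $y\in Y$, let $C(y,\Xi)$ consist of the sets $S\subseteq\Gamma$ such that $S\cap\Op Y=N_y$ and every stamp of $S$ has its height in $\Xi$.
\item Let $\sigma$ be a stamp with target $y$ and height $\xi$, where $\xi$ is less than all elements of $\Xi$. Let $C(\sigma,\Xi)$ consist of the sets $S\subseteq\Gamma$ such that $S\supseteq N_y\cup\{\sigma\}$, and every stamp of $S$ other than $\sigma$ has height less than $\xi$ or in $\Xi$.
\end{itemize}
The sets $C(r,\Xi)$ are the \emph{cells}, and $r$ is the \emph{root}. A set $S$ is \emph{admissible} if it belongs to a cell. We let $D=\set{(S,c)\in L}{S\text{ is admissible}}$ and $D'=D\cap L'$.
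\end{definition}

Each cell is defined by requiring some tokens and forbidding some others. So it is closed in the product space $2^\Gamma$, closed under non-empty intersections, and order-convex. We record three immediate facts.
\begin{enumerate}
\item[(A1)] Every admissible set includes some $N_y$.
\item[(A2)] If $S$ is any set of tokens, and $\sigma$ is a stamp with target $y$ that is higher than all stamps of $S$, then $S\cup N_y\cup\{\sigma\}$ is admissible.
\item[(A3)] An admissible set $S$ remains admissible if we add any words, and any stamps of one common height that is greater than the heights of all stamps of $S$.
\end{enumerate}
A \emph{presentation} of $S$ is a pair $(r,\Xi)$ such that $S\in C(r,\Xi)$ and every element of $\Xi$ is the height of some stamp of $S$. Every admissible set has one: just delete the unused elements of $\Xi$.

\begin{lemma}\label{lem:cofinal}
Let $(S_i)_{i\in I}$ be a decreasing net of admissible sets, with presentations $(r_i,\Xi_i)$. There is a cofinal subset of $I$ on which $\Xi_i$ is constant, and on which $r_i$ is either a constant stamp or always a point of $Y$.
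\end{lemma}
\begin{proof}
If some $S_i$ contains no stamp, then $\Xi_j=\emptyset$ and $r_j\in Y$ for all $j\ge i$. Otherwise, each $S_i$ has a greatest stamp height. It is $\max\Xi_i$ if $\Xi_i\ne\emptyset$, and the height of $r_i$ if $\Xi_i=\emptyset$. These ordinals decrease with $i$, so we may assume that they all equal some $\xi$. We argue by induction on $\xi$.

Suppose that $\Xi_i=\emptyset$ for all $i$ in a cofinal set $J$. For $i\in J$, the root $r_i$ is the only stamp of height $\xi$ in $S_i$. Since the sets decrease and $J$ is directed, $r_i$ is constant on $J$.

Otherwise, $\xi=\max\Xi_i$ for all large $i$. Removing the stamps of height $\xi$ from these sets $S_i$, we obtain a decreasing net of admissible sets with presentations $(r_i,\Xi_i\setminus\{\xi\})$. All their stamps have height less than $\xi$, so the first case of the proof or the induction hypothesis applies.
\end{proof}

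\begin{corollary}\label{cor:dcpo}
$D$ and $D'$ are closed under directed suprema in $L$.
\end{corollary}
\begin{proof}
We must show that the intersection of a decreasing net of admissible sets $S_i$ is admissible. Pass to the cofinal subnet of Lemma~\ref{lem:cofinal}. If the root is a constant stamp, all its members lie in one cell, and so does their intersection. Otherwise $S_i\in C(y_i,\Xi)$, where the sets $N_{y_i}$ decrease. The points $y_i$ then form a directed family, which converges to its supremum $y$. So $\bigcap_iN_{y_i}=N_y$, and $\bigcap_iS_i\in C(y,\Xi)$.
\end{proof}

\subsection{The Scott topologies of $D$ and $D'$}

In this subsection, $(M,\widehat M)$ stands for either $(D,L)$ or $(D',L')$. Whenever we add a stamp to a set of tokens, we also add the words of its label, so as to stay inside $\widehat M$.

\begin{lemma}\label{lem:dense}
Let $[E,d]$ be a basic set that meets $M$. Every $q\in\widehat M\cap[E,d]$ lies above some point of $M\cap[E,d]$.
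\end{lemma}
\begin{proof}
Write $q=(S,c)$. Since $[E,d]$ meets $M$, (A1) gives a $y$ with $N_y\cap E=\emptyset$. Choose $n$ greater than the lengths of the words in $E$, with $c+1/n<d$. By Lemma~\ref{lem:add}(1), some $\xi<\kappa$ exceeds the heights of all stamps of $S\cup E$. Let $\sigma=(\xi,n,y,\emptyset)$. By Lemma~\ref{lem:add}(2) and (A2), the point $(S\cup N_y\cup\{\sigma\}\cup T_\xi^n,\ c+1/n)$ is as required.
\end{proof}

The next proposition is where we need the finitely many extra heights $\Xi$ allowed in Definition~\ref{def:cells}.

\begin{proposition}\label{prop:induced}
The Scott topology of $M$ is induced from $L$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:dcpo}, the Scott topology of $M$ is finer than the induced one. Conversely, let $A$ be Scott-closed in $M$, and put
\[
\widehat A=\set{q\in\widehat M}{M\cap\da q\subseteq A}.
\]
This is a lower set of $\widehat M$, and $\widehat A\cap M=A$. By Proposition~\ref{prop:L}, it suffices to show that $\widehat A$ is closed under directed suprema.

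Let $q_i=(S_i,c_i)$ be a directed family in $\widehat A$, with supremum $(S,c)$. We may assume that it has a least element $q_0$. Let $x=(S',c')\in M$ lie below $(S,c)$. We must show that $x\in A$.

Choose $y$ with $N_y\subseteq S'$, and choose $\xi<\kappa$ greater than the heights of all stamps of $S_0\cup S'$. Let $\sigma_k=(\xi,k,y,\emptyset)$, where $k$ ranges over the positive integers with $\max(c_0,c')+1/k<b$. By Lemma~\ref{lem:add}(2) and (A2), the points
\[
\bigl(S_i\cup N_y\cup\{\sigma_k\}\cup T_\xi^k,\ c_i+1/k\bigr)
\]
are in $M$. Each lies below the corresponding $q_i$, hence belongs to $A$. For fixed $k$ they form a directed family, so $A$ contains their supremum
\[
z_k=\bigl(S\cup N_y\cup\{\sigma_k\}\cup T_\xi^k,\ c+1/k\bigr).
\]
By Lemma~\ref{lem:add}(2) and (A3), the points
\[
x_k=\bigl(S'\cup\set{\sigma_j}{j\ge k}\cup T_\xi^k,\ c'+1/k\bigr)
\]
are also in $M$. We have $x_k\le z_k$, because $S'\supseteq S\cup N_y$ and $c'\ge c$. So $x_k\in A$. The sequence $(x_k)$ increases and has supremum $x$. Hence $x\in A$.
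\end{proof}

\subsection{Proof of the main theorem}
\label{sec:proof}

The compact sets found in Proposition~\ref{prop:L} need not lie in $D$. We repair this by giving each of their points a root of its own. No root is used twice, and this is what preserves compactness.

\begin{proposition}\label{prop:lc}
$D$ is locally compact.
\end{proposition}
\begin{proof}
Let $x=(S,c)\in D\cap[E,d]$. Choose $y$ with $N_y\subseteq S$, so that $N_y\cap E=\emptyset$. Choose $c'>c$ and $n$ with $c'+1/n<d$. For each $F\in\TT_{c'}$, the pair $(\Gamma(F,c'),c')$ is in $L$. By Lemma~\ref{lem:add}(1), we can pick $\xi_F<\kappa$ greater than the heights of all stamps of $\Gamma(F,c')\cup E$. Let
\[
\sigma_F=(\xi_F,n,y,F),\qquad g(F)=\bigl((\Gamma(F,c')\setminus E)\cup\{\sigma_F\},\ c'+1/n\bigr).
\]
Since $\Op Y\subseteq\Gamma(F,c')$, the set $\Gamma(F,c')\setminus E$ includes $N_y$. So $g(F)\in D\cap[E,d]$, by Lemma~\ref{lem:add}(2) and (A2).

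Fix a token $\gamma$. The set of those $F\in\TT_{c'}$ for which $\gamma$ occurs in $g(F)$ is the union of two sets. The first is $\set{F}{\gamma\in\Gamma(F,c')\setminus E}$, which is either empty or equal to $\set{F}{\ell(\gamma)\subseteq F}$. The second is $\set{F}{\sigma_F=\gamma}$, which has at most one element. Both are closed. By Propositions~\ref{prop:L} and~\ref{prop:induced}, $g$ is therefore continuous from $\TT_{c'}$ to $D$, and its image $K$ is compact.

Every $(S',c'')\in D\cap[E,c']$ lies above $g(\ell(S'))$. So the upward closure of $K$ in $D$ is a compact neighborhood of $x$ included in $[E,d]$.
\end{proof}

\begin{proposition}\label{prop:mc}
$D'$ is core-compact and meet-continuous.
\end{proposition}
\begin{proof}
Let $Q$ be the closure of $D'$ in $L'$. It is locally compact, as a closed subspace of $L'$. Let $U$ and $V$ be open in $Q$, with $U\cap D'\subseteq V$. By Lemma~\ref{lem:dense}, each $q\in U$ lies above a point of $U\cap D'$, so $q\in V$. Together with Proposition~\ref{prop:induced}, this shows that $U\mapsto U\cap D'$ is an order isomorphism from $\Op Q$ onto $\Op D'$. Hence $D'$ is core-compact.

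For meet-continuity, it suffices to show that $\ua(U\cap\da u)$ is a neighborhood of $u$ whenever $U$ is open in $D'$ and $u\in U$. Indeed, for any $x\in D'$, the upper set $\ua(U\cap\da x)$ is then a neighborhood of every $u\in U\cap\da x$, and is thus open.

Write $u=(S,c)$, and take a basic set with $u\in D'\cap[E,d]\subseteq U$. Choose $n$ with $c+2/n<d$. Let $E'$ consist of $E$ and of the words of length less than $n$ that are not in $S$. Then $u\in[E',c+1/n]$. Let $v=(S',c')$ be any point of $D'\cap[E',c+1/n]$. Since $u$ and $v$ are in $L'$, we have $\ell(S)=S\cap W$ and $\ell(S')=S'\cap W$. So all words of $\ell(S')\setminus\ell(S)$ have length at least $n$. By Lemma~\ref{lem:thin}(1), $q=(S\cup S',\ c+2/n)$ is in $L'\cap[E,d]$, and it lies below both $u$ and $v$. Lemma~\ref{lem:dense} gives a point of $U$ below $q$. Hence $v\in\ua(U\cap\da u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
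Let $M$ be $D$ or $D'$, and define $e\colon Y\to M$ by $e(y)=(N_y,a)$. The map $e$ is injective, and $e^{-1}([E,d])$ is the intersection of the finitely many open sets in $E\cap\Op Y$. By Propositions~\ref{prop:L} and~\ref{prop:induced}, $e$ is a topological embedding. By (A1), every point of $M$ lies below some $e(y)$.

If $(S,a)\in M$, then $S$ contains no stamp, because $\theta(\sigma)>a$ for every stamp $\sigma$. So $S\cap\Op Y=N_y$ for some $y$. It follows that
\[
e(Y)=\set{(S,c)\in M}{c=a\text{ and }S\cap W=\emptyset}.
\]
This is a countable intersection of open sets, hence a saturated $G_\delta$ set. If $Y$ is $T_1$, then $e(Y)$ is moreover an antichain, so it is the set of maximal points of $M$. Propositions~\ref{prop:lc} and~\ref{prop:mc} complete the proof.
\end{proof}

\begin{corollary}
For a topological space $Y$, the following are equivalent:
\begin{enumerate}
\item $Y$ is a monotone convergence space;
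\item $Y$ is homeomorphic to a saturated subspace of a dcpo;
\item $Y$ is homeomorphic to a saturated $G_\delta$ subspace of a locally compact dcpo;
\item $Y$ is homeomorphic to a saturated $G_\delta$ subspace of a meet-continuous core-compact dcpo. \qed
\end{enumerate}
\end{corollary}

Let $\Ncof$ denote $\N$ with the cofinite topology.

\begin{corollary}\label{cor:sober}
There is a meet-continuous core-compact dcpo that is not sober, and there is a locally compact dcpo that is not a Baire space.
\end{corollary}
\begin{proof}
Saturated subspaces of sober spaces are sober, and $\Ncof$ is not. So $D'$ is not sober when $Y=\Ncof$. Dense $G_\delta$ subspaces of Baire spaces are Baire, and $\mathbb Q$ is not. So $D$ is not Baire when $Y=\mathbb Q$.
\end{proof}

Meet-continuous locally compact dcpo's are sober~\cite{he-meet}. Hence $\Ncof$ has no model with both properties, and the two halves of Theorem~\ref{thm:main} cannot be merged.

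\subsection{Valuations on the models}

Let $Y$ be a non-empty $T_1$ space, and let $M$ be $D$ or $D'$. As in~\cite{separating}, we write $\overline\nu$ for the image under $e$ of a continuous valuation $\nu$ on $Y$.

\begin{theorem}\label{thm:transfer}
For every probability valuation $\nu$ on $Y$:
\begin{enumerate}
\item $\overline\nu$ is point-continuous;
\item $\overline\nu$ is minimal if and only if $\nu$ is discrete;
\item $\overline\nu$ extends to a Borel measure if and only if $\nu$ does.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $U$ be open in $M$ and $0\le r<\overline\nu(U)$. By continuity, there are finitely many non-empty sets $V_j=M\cap[E_j,d_j]\subseteq U$ whose union has value greater than $r$. The point $(\Op Y\setminus E_j,\ a)$ is in $L'\cap[E_j,d_j]$, and lies below every point of $V_j\cap e(Y)$. By Lemma~\ref{lem:dense}, it lies above some $x_j\in V_j$. An open set containing all the points $x_j$ includes $\bigcup_jV_j\cap e(Y)$, so its value exceeds $r$.

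(2) If $\nu$ is discrete, then so is $\overline\nu$, which is therefore minimal. For the converse we apply Lemma~\ref{lem:trap} to the Priestley space $\Omega=2^\Gamma$, ordered by $\supseteq$, and to $p(S,c)=S$. Let $\KK$ consist of the cells and of $\{\Gamma\}$.

We check that $\KK$ is trapping. Let $S_0\supseteq S_1\supseteq\cdots$ with $S_k\in C_k\in\KK$. If infinitely many $C_k$ equal $\{\Gamma\}$, then $S_k=\Gamma$ for all $k$, and we are done. Otherwise we may assume that all $C_k$ are cells. Deleting the unused heights from $C_k$ gives a presentation $(r_k,\Xi_k)$ of $S_k$ with $C(r_k,\Xi_k)\subseteq C_k$. By Lemma~\ref{lem:cofinal}, infinitely many of these presentations coincide. (Roots in $Y$ increase along the sequence, so they are equal, as $Y$ is $T_1$.) Hence some $C_j$ contains $S_k$ for infinitely many $k$. Being order-convex, it contains $S_k$ for all large $k$.

Suppose that $\overline\nu$ is minimal. Then $m=m_{\overline\nu}$ is carried by countably many members of $\KK$. For every word or stamp $\gamma$, the clopen set $\set{S}{\gamma\in S}$ is $m$-null. So $m$ is also carried by the subsets of $\Op Y$. Among these, the only ones that belong to a member of $\KK$ are the sets $N_y$, and each member contains at most one of them. Thus $m$ is a countable sum $\sum_jr_j\delta_{N_{y_j}}$. For every open subset $U$ of $Y$,
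\[
\nu(U)=m(\set{S}{U\notin S})=\sum_jr_j\delta_{y_j}(U),
\]
so $\nu$ is discrete.

(3) If a Borel measure extends $\nu$, its image under $e$ extends $\overline\nu$. Conversely, let a Borel measure $m$ extend $\overline\nu$. The set $e(Y)$ is a countable intersection of open sets, each of measure $1$. So $m(e(Y))=1$, and the restriction of $m$ to $e(Y)$ extends $\nu$.
\end{proof}

\begin{corollary}
There is a locally compact dcpo with a valuation that takes only the values $0$ and $1$, is point-continuous, is not minimal, and extends to no Borel measure.
\end{corollary}
\begin{proof}
Take $Y=\Ncof$, and let $\nu$ give value $1$ to every non-empty open set, as in~\cite{separating}. The open sets $\set{k}{k\ge n}$ have value $1$ and decrease to the empty set. So $\nu$ extends to no measure, and in particular is not discrete. Now apply Theorem~\ref{thm:transfer} to $D$.
\end{proof}

\section{Concluding Remarks}

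We have shown that locally compact dcpo's model all $T_1$ spaces (Theorem~\ref{thm:main}), and that the three classes of valuations remain distinct on second countable, stably compact dcpo's (Theorem~\ref{thm:stably}).

The examples of~\cite{separating} were motivated by Fubini's equation
\[
\int_x\int_yh(x,y)\,d\mu\,d\nu=\int_y\int_xh(x,y)\,d\nu\,d\mu
\]
for Scott-continuous maps $h$ on a product of two dcpo's. A valuation $\nu$ is called \emph{central} if the equation holds for all $\mu$ and $h$. Point-continuous valuations are central~\cite{monad-m}, and so are all subprobability valuations on a core-compact dcpo~\cite[Theorem~4]{central}. Our valuation $\lambda_0$ is therefore central without being point-continuous, and the inclusion between these two classes is strict. For the same reason, none of the dcpo's in this paper can witness a failure of the equation, and we make no claim about the general Fubini problem.

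Our models are large: there are at least continuum many tokens, even when $Y$ is countable. Some largeness is unavoidable, because second countable locally compact dcpo's are sober~\cite{hezhang}. We do not know the least weight of a locally compact dcpo model of $\Ncof$, or of $\mathbb Q$. Nor do we know which $T_1$ spaces have a model that is both locally compact and meet-continuous.

\end{document}
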